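# A short proof of the Wolff–Erdoğan–Oberlin decay estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the theorem of Erdoğan and Oberlin on the $L^2$ decay of Fourier transforms of fractal measures along convex plane curves. Their theorem generalizes Wolff's estimate for circular means. The proof alternates two short steps: Parseval's identity confines the measure to a strip, and the Cauchy–Schwarz inequality then shortens the arc.

## 1. Introduction

Write $e(z)=e^{2\pi i z}$ and $\widehat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$. The following is the main theorem of Erdoğan and Oberlin [EO, Theorem 1.1].

**Theorem 1.** *Let $m,c\ge1$, let $\phi\in C^2([1,2])$ satisfy $m/c\le\phi',\phi''\le cm$, and put $\gamma(t)=(t,\phi(t))$. Let $\mu$ be a nonnegative Borel measure on $\mathbb R^2$ whose support has diameter at most $D$, with*
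$$\mu(B(x,r))\le C_\mu r^\alpha\qquad(x\in\mathbb R^2,\ r>0).$$
*Then for all $\epsilon>0$ and $R\ge2$,*
$$\int_1^2|\widehat\mu(R\gamma(t))|^2\,dt\le C\,R^{-\alpha/2+\epsilon}\,m^{1-\alpha},$$
*where $C$ depends only on $\alpha,\epsilon,c,C_\mu$ and $D$.*

We assume $0\le\alpha\le2$ throughout, since otherwise $\mu=0$.

### Previous proofs

For the circle, the decay $R^{-\alpha/2+\epsilon}$ is due to Wolff [W], who improved bounds of Mattila [M] and Sjölin [S]. The exponent $\alpha/2$ is sharp for $1\le\alpha\le 2$. Wolff's proof uses wave packets and a Kakeya-type estimate. Erdoğan [E] found a simpler, bilinear proof, which was adapted to Theorem 1 in [EO] and to space curves in [CHL]. Wolff's estimate is also the planar case of a theorem of Du and Zhang [DZ], proved with refined Strichartz estimates and induction on scales. The recent papers [Wu, CGL] use heavier tools to study $L^p$ means with $p<2$.

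The simplest earlier proof that I know is Erdoğan's. As carried out in [EO], it has five components:

1. passage to neighbourhoods of the curve by the uncertainty principle;
2. a Whitney decomposition into pairs of arcs;
3. a lemma, quoted from [E], on convolutions of $\mu$ with bumps adapted to eccentric rectangles;
4. a Schwartz decomposition adapted to a tiling, with control of tails and Fourier supports;
5. a bilinear estimate, based on a bound for intersections of thickened arcs.

### What is new

The contribution is a simpler proof of Theorem 1, given in full in §§2–3. It works on the curve itself and uses only sharp cutoffs. It needs no wave packets, dual rectangles, oscillatory integral estimates or pigeonholing, and it quotes nothing from restriction theory.

The main point is to localize the *linear* operator to strips (Lemma 3). This can be done with no error term. Once the measure lies in one strip, the off-diagonal part of $TT^*$ is controlled simply by the $L^2$ norm of its kernel (Lemma 4). Lemma 3 does not depend on the number of strips, so the parameter $m$ can be removed by a change of variables.

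Section 4 is not needed for Theorem 1. It records that the same computations allow $R^\epsilon$ to be replaced by $\log R$.

Several underlying ideas are known. Localizing in space according to the length of the arc is present in [W, E]. The recursion with a large fixed branching number follows Bourgain and Guth [BG], as does [DZ]. The change of variables in Lemma 4 is the classical one from the planar restriction theorem [F]. The use of a one-dimensional Sobolev inequality in Lemma 3 is in the spirit of Gallagher's proof of the large sieve [G].

## 2. The estimate for a normalized curve

**Proposition 2.** *Let $A\ge1$ and $\Gamma(t)=(t,\psi(t))$, where $\psi\in C^2([0,1])$ satisfies*
$$|\psi'|\le A,\qquad A^{-1}\le|\psi''|\le A.$$
*Let $\nu$ be a nonnegative measure with compact support in $\mathbb R\times[-A,A]$, such that $\nu(B(x,r))\le r^\alpha$ for all $x$ and $r$. Then for $\epsilon>0$, $R\ge1$ and $g\in L^2(\nu)$,*
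$$\int_0^1|\widehat{g\nu}(R\Gamma(t))|^2\,dt\le C(A,\epsilon)\,R^{-\alpha/2+\epsilon}\int|g|^2\,d\nu .$$

The constant does not depend on the horizontal extent of $\nu$. In this section, $C$ and the constants implied by $\lesssim$ depend only on $A$.

The operator $T:L^2(\nu)\to L^2([0,1])$ to be estimated, and its adjoint, are
$$Tg(t)=\int e(-Rx\cdot\Gamma(t))\,g(x)\,d\nu(x),\qquad T^*f(x)=\int_0^1e(Rx\cdot\Gamma(t))\,f(t)\,dt .$$
For an interval $I\subset[0,1]$ and a Borel set $P\subset\mathbb R^2$, put
$$N(I,P)=\|1_I\,T\,1_P\|^2=\|1_P\,T^*1_I\|^2,\qquad N(I)=N(I,\mathbb R^2).$$
We must bound $N([0,1])$.

The *strips of* $I=[a,a+\ell]$ are the sets
$$P_k=\{x:k\le p(x)<k+1\}\quad(k\in\mathbb Z),\qquad\text{where } p(x)=\frac{x_1+\psi'(a)x_2}{\ell}.$$
Only finitely many of them meet the support of $\nu$. Horizontal lines cut $P_k\cap\{|x_2|\le A\}$ into $\lesssim1/\ell$ pieces of diameter $\lesssim\ell$. Hence
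$$\nu(P_k)\lesssim\ell^{\alpha-1}.\tag{1}$$
By Cauchy–Schwarz it follows that
$$N(I,P_k)\le\ell\,\nu(P_k)\lesssim\ell^\alpha.\tag{2}$$

### Confining the measure to a strip

**Lemma 3.** *If $I$ has length $\ell\ge R^{-1/2}$ and strips $P_k$, then $N(I)\lesssim\max_kN(I,P_k)$.*

*Proof.* Put $\lambda=R\ell$. Given $g\in L^2(\nu)$, let $g_k=1_{P_k}g$ and $w_k(t)=e(k\lambda t)\,Tg_k(t)$, so that
$$Tg(t)=\sum_ke(-k\lambda t)\,w_k(t).$$
We treat this as a Fourier series with slowly varying coefficients. We have
$$Rx\cdot\Gamma'(t)-k\lambda=\lambda\,(p(x)-k)+R\,(\psi'(t)-\psi'(a))\,x_2,$$
and $R|\psi'(t)-\psi'(a)|\le A\lambda$ for $t\in I$. Differentiating under the integral sign therefore gives
$$|w_k|^2+\lambda^{-2}|w_k'|^2\lesssim\sum_{i=0}^2|T(b_ig_k)|^2\quad\text{on }I,\tag{3}$$
where $b_0=1$, $b_1=p-\lfloor p\rfloor$ and $b_2=x_2$. These three functions are bounded by $A$ on the support of $\nu$.

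Since $\ell\ge1/\lambda$, we can partition $I$ into intervals $Q$ with $1/(2\lambda)\le|Q|\le1/\lambda$. For $h\in C^1(Q)$ and $t\in Q$, the fundamental theorem of calculus and Cauchy–Schwarz give
$$|h(t)|^2\le\Big(\frac1{|Q|}\int_Q|h|+\int_Q|h'|\Big)^2\le4\lambda\int_Q\big(|h|^2+\lambda^{-2}|h'|^2\big).$$
Fix $t\in Q$ and apply this to $h(s)=\sum_ke(-k\lambda t)\,w_k(s)$. Since $h(t)=Tg(t)$, we get
$$|Tg(t)|^2\le4\lambda\int_Q\Big(\Big|\sum_ke(-k\lambda t)\,w_k(s)\Big|^2+\lambda^{-2}\Big|\sum_ke(-k\lambda t)\,w_k'(s)\Big|^2\Big)ds .$$
Integrate over $t\in Q$, and on the right enlarge the range of $t$ to a full period, of length $1/\lambda$. Parseval's identity yields
$$\int_Q|Tg|^2\le4\sum_k\int_Q\big(|w_k|^2+\lambda^{-2}|w_k'|^2\big).$$
Summing over $Q$ and using (3), we obtain
$$\int_I|Tg|^2\lesssim\sum_k\sum_{i=0}^2\int_I|T(b_ig_k)|^2.\tag{4}$$
Each $b_ig_k$ vanishes outside $P_k$, and $\sum_k\|g_k\|^2=\|g\|^2$. So the right side is at most $3A^2\max_kN(I,P_k)\,\|g\|^2$. ∎

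### Shortening the arc

**Lemma 4.** *Divide $I$ into $K$ equal intervals $I_1,\dots,I_K$, and let $P$ be a strip of $I$. Then*
$$N(I,P)\le3\max_jN(I_j)+CK^{1/2}R^{-\alpha/2}.$$

*Proof.* Let $\ell=|I|$ and $\sigma=\nu|_P$. We first recall the standard bound for $\widehat\sigma$ on a disc. For $\rho>0$, the formula for the Fourier transform of a Gaussian gives
$$
\begin{aligned}
\int_{|\xi|\le\rho}|\widehat\sigma|^2
&\lesssim\int|\widehat\sigma(\xi)|^2e^{-\pi|\xi|^2/\rho^2}d\xi\\
&=\rho^2\iint e^{-\pi\rho^2|x-y|^2}d\sigma(y)\,d\sigma(x)\lesssim\rho^{2-\alpha}\,\nu(P).
\end{aligned}\tag{5}
$$
The last step holds because the inner integral is at most $\sum_{n\ge0}e^{-\pi n^2}\nu\big(B(x,(n+1)/\rho)\big)\lesssim\rho^{-\alpha}$.

Let $f\in L^2(I)$ have norm $1$. Number the $I_j$ from left to right, put $f_j=1_{I_j}f$, and expand
$$\|T^*f\|_{L^2(\sigma)}^2=\sum_{i,j}\langle T^*f_i,T^*f_j\rangle_{L^2(\sigma)}.$$
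The terms with $|i-j|\le1$ contribute at most
$$3\sum_j\|T^*f_j\|_{L^2(\nu)}^2\le3\max_jN(I_j).$$
With $\Omega=\bigcup_{|i-j|\ge2}I_i\times I_j$ and $\Phi(s,t)=R\Gamma(t)-R\Gamma(s)$, the other terms add up to
$$\iint_\Omega f(s)\overline{f(t)}\;\widehat\sigma(\Phi(s,t))\,ds\,dt.$$
By Cauchy–Schwarz, this has modulus at most $\|\widehat\sigma\circ\Phi\|_{L^2(\Omega)}$.

The map $\Phi$ is injective off the diagonal. Indeed, its first coordinate determines $d=t-s\ne0$, and $\psi(s+d)-\psi(s)$ is strictly monotone in $s$. On $\Omega$ we have $\ell/K\le|t-s|\le\ell$, so
$$|\Phi|\le2AR\ell,\qquad|\det D\Phi|=R^2|\psi'(t)-\psi'(s)|\ge\frac{R^2\ell}{AK}.$$
Changing variables and using (5) and (1), we conclude that
$$
\begin{aligned}
\iint_\Omega|\widehat\sigma\circ\Phi|^2
&\lesssim\frac K{R^2\ell}\int_{|\xi|\le2AR\ell}|\widehat\sigma|^2\\
&\lesssim\frac K{R^2\ell}\,(R\ell)^{2-\alpha}\,\ell^{\alpha-1}=KR^{-\alpha}.
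\end{aligned}\tag{6}
$$
Taking the square root finishes the proof. ∎

### Proof of Proposition 2

Let $K\ge2$ be an integer, and define the integer $n\ge0$ by $K^{n}\le R^{1/2}<K^{n+1}$. Let $N_j$ be the supremum of $N(I)$ over intervals $I\subset[0,1]$ of length $K^{-j}$. Lemmas 3 and 4 give
$$N_j\le C_0\max\big(N_{j+1},\,K^2R^{-\alpha/2}\big)\qquad(0\le j<n),$$
while Lemma 3 and (2) give
$$N_n\le C_0K^{-n\alpha}\le C_0K^2R^{-\alpha/2}.$$
Here $C_0\ge1$ depends only on $A$, and in particular not on $K$. Hence
$$N([0,1])=N_0\le C_0^{\,n+1}K^2R^{-\alpha/2}.$$
Choose $K=K(A,\epsilon)$ with $K^{2\epsilon}\ge C_0$. Then $C_0^{\,n}\le K^{2n\epsilon}\le R^\epsilon$, which proves the proposition. ∎

## 3. Proof of Theorem 1

Translating $\mu$ does not change $|\widehat\mu|$, so we may assume that $\mu$ is supported in $\{|x|\le D\}$. Its total mass is then at most $C_\mu(D+1)^\alpha$.

We parametrize the curve by its height. Let $M=\phi(2)-\phi(1)\in[m/c,\,cm]$, and define $\psi:[0,1]\to[1,2]$ by
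$$\phi(\psi(u))=\phi(1)+Mu.$$
Then $\psi$ is a $C^2$ bijection, with
$$\psi'=\frac M{\phi'\circ\psi}\in[c^{-2},c^2],\qquad-\psi''=\frac{M^2\,\phi''\circ\psi}{(\phi'\circ\psi)^3}\in[c^{-6},c^6].$$
So $\Gamma(u)=(u,\psi(u))$ satisfies the hypotheses of Proposition 2 with $A=\max(c^6,D)$.

Let $\nu$ be the image of $\mu$ under $x\mapsto y=(Mx_2,x_1)$. It has compact support in $\mathbb R\times[-A,A]$. The preimage of a ball of radius $r$ lies in a $2r\times2r/M$ rectangle, which can be covered by $O_c(m)$ balls of radius $r/m$. Therefore
$$\nu(B(y,r))\le Hr^\alpha,\qquad H=C(c)\,C_\mu\,m^{1-\alpha}.$$

Since $x\cdot\gamma(\psi(u))=y\cdot\Gamma(u)+\phi(1)y_1/M$, we have
$$\widehat\mu\big(R\gamma(\psi(u))\big)=\widehat{g\nu}(R\Gamma(u)),\qquad g(y)=e(-R\phi(1)y_1/M).$$
Substitute $t=\psi(u)$ and apply Proposition 2 to the measure $\nu/H$. Since $|g|=1$, this gives
$$
\begin{aligned}
\int_1^2|\widehat\mu(R\gamma(t))|^2\,dt
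&\le c^2\int_0^1|\widehat{g\nu}(R\Gamma(u))|^2\,du\\
&\le c^2\,C(A,\epsilon)\,R^{-\alpha/2+\epsilon}\,H\,\mu(\mathbb R^2).
\end{aligned}
$$
This is the required bound, with a constant independent of $m$ and $R$. ∎

## 4. A complement: logarithmic loss

The proof of Theorem 1 is complete. If the recursion is replaced by the Whitney decomposition used in [E, EO], the same two computations give slightly more. I make no claim of priority for this refinement, since the argument in [E] also involves only $O(\log R)$ scales.

**Proposition 5.** *In Proposition 2 and Theorem 1, the factor $R^\epsilon$ can be replaced by $\log(2R)$.*

*Proof.* By §3 it suffices to treat Proposition 2. Write $T_I=1_IT$. Let $I,J\subset[0,1]$ have the same length $\ell\ge R^{-1/2}$, with $\operatorname{dist}(I,J)\le2\ell$. We claim that
$$\|T_IT_J^*\|\lesssim R^{-\alpha/2}\quad\text{if }\operatorname{dist}(I,J)\ge\ell\ \text{ or }\ \ell<2R^{-1/2}.\tag{7}$$

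Let $a$, $P_k$ and $b_i$ be those associated with $I$. The proof of (4) used only one property of $a$, namely that $|t-a|\lesssim\ell$ on the interval of integration. So for both $L=I$ and $L=J$,
$$\|T_Lg\|\lesssim\|V_Lg\|,\qquad V_Lg=\big(T_L(b_i1_{P_k}g)\big)_{i,k}\in\bigoplus_{i,k}L^2(L).$$
Consequently
$$\|T_IT_J^*\|\lesssim\|V_IT_J^*\|=\|T_JV_I^*\|\lesssim\|V_JV_I^*\|.$$

The strips are disjoint, so $V_JV_I^*$ is block diagonal in $k$, with $3\times3$ blocks. Each entry is an integral operator with kernel $\widehat{b\sigma}\circ\Phi$ on $I\times J$, where $\sigma=\nu|_{P_k}$ and $b=b_ib_{i'}$ is bounded by $A^2$. It suffices to show that this kernel has $L^2$ norm $\lesssim R^{-\alpha/2}$.

Estimate (5) holds for $b\sigma$ in place of $\sigma$, because the Gaussian is positive. If $\operatorname{dist}(I,J)\ge\ell$, then $\ell\le|t-s|\le4\ell$ on $I\times J$, and the computation (6) gives the required bound. If $\ell<2R^{-1/2}$, the norm is $\lesssim\ell\,\nu(P_k)\lesssim R^{-\alpha/2}$ by (1). This proves (7).

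Starting from $[0,1]^2$, repeatedly quarter every closed square that meets the diagonal and has side at least $2R^{-1/2}$. Estimate (7) applies to each of the final squares $I\times J$, and $TT^*$ is the sum of the corresponding operators $T_IT_J^*$. There are $\lesssim\log(2R)$ side lengths $\ell$, and always $J=I+d\ell$ for an integer $d$ with $|d|\le3$. For fixed $\ell$ and $d$, the operators act between mutually orthogonal subspaces, so the norm of their sum is the largest of their norms. Hence
$$\|T\|^2=\|TT^*\|\lesssim R^{-\alpha/2}\log(2R).\qquad∎$$
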